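\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exem}[lem]{Example}
\newtheorem{rema}[lem]{Remark}

\begin{document}
\title[Classification by shifts and out-splittings]{Sharp bounds for the classification of Leavitt path algebras by shifts and out-splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams, \'Anh, Louly and Pardo classified several families of purely infinite simple Leavitt path algebras by means of two changes of graph, the shift and the out-splitting. We determine what these two changes can achieve, and at what cost. Two purely infinite simple graphs with at most $n$ vertices ($n\ge2$) and the same $K_0$, unit class and determinant can be joined through graphs with at most $n+1$ vertices. This bound is optimal for every $n$. They can also be joined in $O(n^2)$ steps, however many edges they have. We compute the least number of splittings, and we classify graphs under shifts alone. Finally, for $2\le d\le m$ with $\gcd(d,m-1)=1$, we show that the isomorphism ${\rm M}_d(L_m)\cong L_m$ can be reached through graphs with at most two vertices exactly when $m$ is a sum of copies of $d-1$ and $d$.
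\end{abstract}

\maketitle

\section*{Introduction}

All graphs in this article are finite and directed, and $K$ is any field. In \cite{AALP}, Abrams, \'Anh, Louly and Pardo asked whether a purely infinite simple unital Leavitt path algebra $L_K(E)$ is determined by its group $K_0$ and the class of its identity. They answered this Classification Question affirmatively for graphs with two or three vertices and no parallel edges, and for matrix rings over the Leavitt algebras $L_m$. Their isomorphisms all come from two changes of graph, the shift and the out-splitting. Their article ends by raising two problems. One is to find how far these two changes reach in general. The other is whether graphs with three vertices can be avoided in their proof that ${\rm M}_d(L_m)\cong L_m$ when $\gcd(d,m-1)=1$, an isomorphism first found in \cite{AAP}.

The main later advance is due to Abrams, Louly, Pardo and Smith \cite{ALPS}. Using theorems of Franks \cite{Franks} and Huang \cite{Huang}, they showed that the answer is affirmative whenever the two graphs also have the same value of $\det(I-A_E)$. The same three invariants classify the associated one-sided shift spaces up to continuous orbit equivalence \cite{MM}. Moves on graphs which respect the identity element have been studied in depth by Eilers and Ruiz \cite{ER} and by Arklint, Eilers and Ruiz \cite{AER}. We therefore claim no novelty for the mere existence of an isomorphism, or of a chain of moves, when the three invariants agree. As far as we know, however, this work gives neither optimal bounds on the intermediate graphs nor a bound on the number of steps that is independent of the number of edges.

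We supply such bounds here. In Section \ref{cones} we prove a result on bases of $\Z^n$ lying in a cone. It yields Theorem \ref{shifts}: graphs on the same set of at least three vertices are joined by shifts alone exactly when their vertices satisfy the same relations in $K_0$ and their determinants agree. Our main result is Theorem \ref{main}. For graphs with at most $n$ vertices and equal determinants, it realizes every unit-preserving isomorphism of $K_0$ by a chain of graphs with at most $n+1$ vertices. It also realizes that isomorphism by a chain of $O(n^2)$ steps, where a step is a splitting, its inverse, or one shift applied repeatedly. In Section \ref{graphs} we compute the least number of splittings, decide exactly when the extra vertex is needed, and show that it is sometimes needed. In Section \ref{matrices} we settle the second problem of \cite{AALP}: three vertices are unavoidable in general, and we list the pairs $(m,d)$ for which two suffice.

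Realizing row additions by moves, after passing to positive matrices, is an idea of Franks \cite{Franks} and Boyle \cite{Boyle}. It is also used in \cite{AALP} and \cite{AER}. We do not use the theorems of Franks, Huang or Boyle. Our step counts rest on the bounded generation theorem of Carter and Keller \cite{CK}.

We do not answer the Classification Question for graphs whose determinants have opposite signs (see \cite{CH} for a survey). Both moves preserve the determinant, so no chain of them can do so.

We now fix notation. A graph $E=(E^0,E^1,r,s)$ may have loops and parallel edges. Its incidence matrix $A_E$ has as $(v,w)$ entry the number of edges from $v$ to $w$. The algebra $L(E)=L_K(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
$$s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e),$$
and to $v=\sum_{s(e)=v}ee^*$ whenever $v$ is not a sink. By \cite[Theorem 11]{AA}, $L(E)$ is purely infinite simple if and only if $E$ has no sinks, every vertex connects to every cycle, and every cycle has an exit. We call such a graph an \emph{SPI graph}.

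For $v\in E^0$ define elements of $\Z^{E^0}$ by
$$a_v=\sum_{s(e)=v}r(e),\qquad \rho_v=a_v-v .$$
These are the rows of $A_E$ and of $A_E-I$. Inequalities between vectors are meant coordinatewise, and a vector is \emph{positive} if all its coordinates are. Let $\Lambda_E$ be the subgroup generated by the $\rho_v$, and put $\delta(E)=\det(I-A_E)$. If $E$ has no sinks, then $v\mapsto[v]$ induces an isomorphism $\Z^{E^0}/\Lambda_E\cong K_0(L(E))$, and $[1]=\sum_v[v]$; see \cite{AMP}. Hence $\delta(E)=\pm|K_0(L(E))|$ if this group is finite, and $\delta(E)=0$ otherwise. We call $E$ \emph{positive} if every $\rho_v$ is positive. Positive graphs are SPI. All constants implied by the $O$-notation are absolute.

\section{Bases inside a cone}\label{cones}

Let $C$ be an open convex cone in $\R^n$. If $a\in C$ and $b\in\R^n$, then $b+Na\in C$ for all large $N$. We use this repeatedly.

\begin{defi}
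A \emph{frame} is an ordered basis of $\Z^n$ whose vectors lie in $C$. A \emph{step} adds an integer multiple of one vector of a frame to another, provided that the result is again a frame.
\end{defi}

By convexity, a step can be carried out by adding or subtracting one copy of the vector at a time, always staying among frames. Steps are reversible and preserve orientation. An \emph{elementary matrix} is a matrix $I+ke_{ij}$ with $k\in\Z$ and $i\ne j$.

\begin{theor}[Carter and Keller \cite{CK}]\label{carterkeller}
For $m\ge3$, every matrix in ${\rm SL}_m(\Z)$ is a product of $O(m^2)$ elementary matrices.
\end{theor}

\begin{lem}\label{pivot}
Let two frames have the same vector $a$ in the same position. Suppose that the bases of $\Z^n/\Z a$ given by their other vectors differ by a product of $t$ elementary matrices. Then the frames are joined by at most $2t+n-1$ steps.
\end{lem}
\begin{proof}
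Each elementary matrix requires us to replace some vector $b$ of the current frame by a vector congruent to $b+kc$ modulo $a$, where $c$ is another vector of the frame. Choose $N$ so that $b+Na$ and $b+Na+kc$ both lie in $C$. The replacement then takes two steps. After $2t$ steps, every vector agrees modulo $a$ with its target, and one further step for each vector other than $a$ finishes the proof.
\end{proof}

Since ${\rm SL}_2(\Z)$ is not boundedly generated, dimension three needs a separate argument. Call two frames in $\R^3$ \emph{close} if they have the same orientation, share a vector $a$, and have two further vectors, one from each frame, which agree up to sign modulo $a$.

\begin{lem}\label{close}
Close frames are joined by $O(1)$ steps.
\end{lem}
\begin{proof}
Suppose first that $a$ has the same position in both frames. Then the transition matrix modulo $a$ lies in ${\rm SL}_2(\Z)$ and has a zero entry. Such a matrix is the product of an elementary matrix and a power of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The latter has order four and is a product of three elementary matrices, so Lemma \ref{pivot} applies with $t\le 10$.

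To bring $a$ into the same position, it suffices to permute a frame $(x,y,z)$ cyclically. For large $N$, consider the frames
$$(x,y,z),\qquad (x,\,z,\,Nx-y),\qquad (y,z,x).$$
The first two fall under the case just treated, with common vector $x$. So do the last two, with common vector $z$.
\end{proof}

\begin{prop}\label{frames}
If $n\ge3$, any two frames with the same orientation are joined by $O(n^2)$ steps.
\end{prop}
\begin{proof}
Let $a$ and $b$ be the first vectors of the two frames. They lie in a direct summand $P$ of $\Z^n$ of rank two. Let $c$ belong to a basis of a complement of $P$. After adding a large multiple of $a$ to $c$, we may assume that $c\in C$. Both $(a,c)$ and $(b,c)$ extend to bases of $\Z^n$, and since $n\geq3$ these can be given the required orientation. Adding large multiples of $c$ to the later vectors turns them into frames $(a,c,\dots)$ and $(b,c,\dots)$.

It is therefore enough to join equally oriented frames $\beta,\beta'$ which have a vector $a$ in the same position. For $n\ge4$, this follows from Lemma \ref{pivot} and Theorem \ref{carterkeller}.

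Let $n=3$. Theorem \ref{carterkeller} gives bases $\beta=\beta_0,\beta_1,\dots,\beta_t=\beta'$ of $\Z^3$ with $t=O(1)$, such that consecutive bases share two vectors. They need not lie in $C$. Let $\Sigma$ be the finite set of vectors occurring in them. Choose a homomorphism $f:\Z^3\to\Z$ which vanishes at $a$ and at no element of $\Sigma\setminus\{\pm a\}$. The map $h(x)=x+Nf(x)a$ is an automorphism of $\Z^3$ fixing $a$. If $N$ is large, then for each $x\in\Sigma$ one of $\pm h(x)$ lies in $C$. Choose such a vector and call it $\hat x$, taking $\hat a=a$.

Let $\hat\beta_i$ be the frame $\{\hat x: x\in\beta_i\}$, ordered so as to have the orientation of $\beta$. Consecutive frames $\hat\beta_i$ share two vectors, so they are close. Since $\hat x\equiv\pm x$ modulo $a$, the frame $\beta$ is close to $\hat\beta_0$, and $\beta'$ is close to $\hat\beta_t$. Now apply Lemma \ref{close}.
\end{proof}

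\section{Isomorphisms: shifts and splittings}\label{moves}

We recall the two changes of graph from \cite{AALP}, for graphs without sinks.

\begin{defi}
Let $v\neq w$ be vertices with $a_v\ge a_w$. The graph $E(w\hookrightarrow v)$ is obtained from $E$ by replacing $a_v$ with $a_v-a_w+w$. Thus $\rho_v$ becomes $\rho_v-\rho_w$. We call this a \emph{forward shift}. The inverse operation, \emph{adding $\rho_w$ to $\rho_v$}, is available whenever there is an edge from $v$ to $w$. A \emph{shift} is an operation of either kind.

Now partition $s^{-1}(v)$ into two nonempty sets $\mathcal E^1$ and $\mathcal E^2$. The associated \emph{splitting} replaces $v$ by vertices $v^1,v^2$, where $v^i$ emits the edges in $\mathcal E^i$. It then replaces each edge that ended at $v$ by two edges, ending at $v^1$ and at $v^2$. The inverse operation is an \emph{amalgamation}.

A \emph{chain} is a finite sequence of shifts, splittings and amalgamations, in which vertices and edges may be renamed freely. Its \emph{width} is the largest number of vertices of a graph in it. A \emph{step} is a splitting, an amalgamation, or a run of shifts which all add, or all subtract, the same $\rho_w$ at the same vertex $v$.
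\end{defi}

A general out-splitting, as in \cite{BP} and \cite{AALP}, is a succession of splittings in our sense.

\begin{theor}[{\cite[Theorems 2.3 and 2.8]{AALP}}]\label{change}
If $K$ is infinite, or if every cycle of $E$ has an exit, then there is an isomorphism $L(E)\to L(E(w\hookrightarrow v))$ fixing every vertex. If $F$ is a splitting of $E$ at $v$, then there is an isomorphism $L(E)\to L(F)$ which sends $v$ to $v^1+v^2$ and fixes the other vertices.
\end{theor}

Taking $K$ infinite shows that chains preserve the class of SPI graphs. So a chain starting at an SPI graph gives an isomorphism of algebras over every field, and it \emph{induces} an isomorphism of $K_0$ groups preserving $[1]$. For a splitting, the relation at $v^i$ says that
\begin{equation}\label{newclass}
[v^i]\ \text{ is the image of }\ \sum_{e\in\mathcal E^i}[r(e)].
\end{equation}

A shift is a row operation on $A_E-I$, so it preserves $\Lambda_E$ and $\delta(E)$. A splitting $F$ of $E$ also preserves $\delta$. Indeed $A_E=PQ$ and $A_F=QP$, where $P$ records which vertices of $F$ come from each vertex of $E$, and $Q$ counts the original edges assigned to each vertex of $F$ according to their ranges. Hence $\det(I-PQ)=\det(I-QP)$ gives $\delta(E)=\delta(F)$.

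\begin{lem}\label{positive}
Every SPI graph with $n$ vertices is joined to a positive graph by shifts, in $O(n)$ steps.
\end{lem}
\begin{proof}
Fix a vertex $v$ on a cycle.

\smallskip
{\bf Step 1.} We produce two loops at $v$. The cycle has an exit, and the range of the exit connects to $v$. So there are two distinct closed paths at $v$, of length at most $2n$, which meet $v$ only at their ends. Suppose that one of them begins with an edge $f$ from $v$ to $w\ne v$. Adding $\rho_w$ to $\rho_v$ replaces $f$ by one new edge for each path $fe$ of length two. The two paths become distinct paths of the same kind and of smaller total length. After at most $4n$ such additions, both are loops.

\smallskip
{\bf Step 2.} We give every vertex an edge to $v$. Treat the vertices $w\neq v$ in order of increasing distance to $v$. If $w$ has no edge to $v$, then it has an edge to a vertex $w'$ already treated, and we add $\rho_{w'}$ to $\rho_w$.

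\smallskip
{\bf Step 3.} The graph now has two properties: every vertex has an edge to $v$, and $\rho_v\ge0$ has support $S$ containing $v$. In particular $\rho_v$ can be added any number of times to any other row. If $S\ne E^0$, we enlarge $S$ in $O(1)$ steps while keeping both properties.

Suppose first that some $v'\in S\setminus\{v\}$ has an edge leaving $S$. Add $\rho_v$ to $\rho_{v'}$, which makes $\rho_{v'}\ge0$. Then add $\rho_{v'}$ to $\rho_v$. This enlarges $S$.

Otherwise no edge leaves $S$. Then $S$ contains every cycle, so there is a vertex $w\notin S$ all of whose edges end in $S$. If there is some $v'\in S\setminus\{v\}$, add $\rho_v$ to $\rho_{v'}$ until $a_{v'}\ge a_w+v$, and apply the forward shift $w\hookrightarrow v'$. Now $v'$ has edges to both $v$ and $w$, and we are in the first case.

There remains the case $S=\{v\}$. Here $a_v=kv$ and $a_w=\ell v$, with $k\ge2$ and $\ell\ge1$. As long as $\ell\ge k$, the forward shift $v\hookrightarrow w$ lowers $\ell$ by $k-1$. So we may assume that $1\le\ell\le k-1$. The forward shift $w\hookrightarrow v$ gives $\rho_v=(k-\ell-1)v+w$. Adding $\rho_v$ to $\rho_w$ gives $\rho_w=(k-1)v$. Adding this to $\rho_v$ gives $\rho_v=(2k-\ell-2)v+w$, which has support $\{v,w\}$.

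\smallskip
{\bf Step 4.} When $S=E^0$, the vector $\rho_v$ is positive. Add a large multiple of it to each of the other rows.
\end{proof}

We can now describe the effect of shifts alone.

\begin{theor}\label{shifts}
Let $E$ and $F$ be SPI graphs on the same set of $n\ge3$ vertices. They are joined by shifts, without renaming vertices, if and only if $\Lambda_E=\Lambda_F$ and $\delta(E)=\delta(F)$. In that case $O(n^2)$ steps suffice.
\end{theor}
\begin{proof}
We have seen that the conditions are necessary. For the converse, Lemma \ref{positive} lets us assume that $E$ and $F$ are positive. Put $B=A_E-I$ and $B'=A_F-I$.

We claim that $B'=UB$ for some $U\in{\rm SL}_n(\Z)$. The maps $x\mapsto xB$ and $x\mapsto xB'$ are surjections from $\Z^n$ onto the same free abelian group. Both split, so $B'=UB$ with $U\in{\rm GL}_n(\Z)$. If $\det B\neq0$, then $\det U=1$ because the determinants agree. If $\det B=0$, then the kernels are nonzero, and we can change the sign of $\det U$ by an automorphism of the kernel. This proves the claim.

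Let $C=\{x\in\R^n: xB\text{ is positive}\}$, an open convex cone. A frame, written as the rows of a matrix $X$, determines the positive graph with incidence matrix $I+XB$. The frames $I$ and $U$ determine $E$ and $F$. In a positive graph any row may be added to any other, so a step between frames is a step between the corresponding graphs. Proposition \ref{frames} completes the proof.
\end{proof}

\begin{rema}
The order $n^2$ is optimal in Theorem \ref{shifts}. Take $E$ positive with $\delta(E)\ne0$. Every nonnegative $U\in{\rm SL}_n(\Z)$ gives a positive graph with matrix $I+UB$. These $U$ are Zariski dense in ${\rm SL}_n$, since their closure is a subgroup containing the elementary matrices. On the other hand, the products of $t$ elementary matrices lie in a variety of dimension at most $t$. So some of these graphs require at least $n^2-1$ steps.
\end{rema}

\section{The purely infinite simple unital case}\label{spi}

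Fix a finitely generated abelian group $G$ and an element $u\in G$.

\begin{defi}
A \emph{marking} of an SPI graph $E$ is an isomorphism $K_0(L(E))\to G$ sending $[1]$ to $u$. The \emph{list} of a marked graph is the family $(g_v)_{v\in E^0}$ of images of the classes $[v]$. A chain joining two marked graphs is required to carry the first marking to the second.
\end{defi}

Given an isomorphism $\xi:K_0(L(E))\to K_0(L(F))$ preserving $[1]$, we take $G=K_0(L(F))$, mark $E$ by $\xi$, and mark $F$ by the identity. A chain then joins the marked graphs exactly when it induces $\xi$.

Shifts leave the list unchanged, and a splitting replaces one entry by two entries with the same sum. The list determines both the marking and $\Lambda_E$. Hence, by Theorem \ref{shifts}, \emph{marked graphs with at least three vertices, the same list and the same determinant are joined by shifts}. It remains to understand how lists can be changed.

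\begin{lem}\label{split}
Let $E$ be a marked graph with $n$ vertices, let $v\in E^0$, and let $x\in G$. Then $O(n)$ steps consisting of shifts, followed by one splitting, replace the entry $g_v$ by the two entries $x$ and $g_v-x$.
\end{lem}
\begin{proof}
If $n=1$, then $E$ has $m\geq2$ loops and $G$ is cyclic of order $m-1$, generated by $g_v$. Write $x=kg_v$ with $1\le k\le m-1$, and let $\mathcal E^1$ consist of $k$ loops.

If $n\ge2$, first make $E$ positive. Since $\Lambda_E$ contains a positive vector, $x$ is represented by a positive vector $y\in\Z^{E^0}$. Add another row to $\rho_v$ until $a_v-y$ is positive. Let $\mathcal E^1$ contain $y_w$ edges from $v$ to $w$ for each $w$, and apply (\ref{newclass}).
\end{proof}

Call a list $(g_1,\dots,g_n)$ in $G$ \emph{generating} if it generates $G$ and has sum $u$. Call it \emph{admissible} if, in addition, $\sum c_ig_i=0$ for some positive integers $c_1,\dots,c_n$. By Lemma \ref{positive}, the list of every marked graph is admissible. The converse also holds.

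\begin{lem}\label{realize}
Let $g$ be an admissible list of length $n\ge2$. Let $\delta=0$ if $G$ is infinite, and let $\delta$ be either of $\pm|G|$ if $G$ is finite. Then some marked graph has list $g$ and determinant $\delta$.
\end{lem}
\begin{proof}
Let $\Lambda\subseteq\Z^n$ be the group of relations among the $g_i$. It has a basis whose first vector $a$ is positive. If $G$ is infinite, append zero vectors so as to obtain $n$ vectors. If $G$ is finite, we are free to change the sign of the second basis vector. Now add large multiples of $a$ to the other vectors, and take the results, together with $a$, as the rows of $A_E-I$. The graph $E$ is positive and $\Lambda_E=\Lambda$. The choice of sign lets us arrange that $\delta(E)=\delta$.
\end{proof}

A \emph{transfer} replaces two entries $g_i,g_j$ of a list by $g_i-x,\ g_j+x$, for some $x\in G$.

\begin{lem}\label{transfers}
Any two admissible lists of the same length $n\geq2$ are joined by transfers through admissible lists.
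\end{lem}
\begin{proof}
{\bf Step 1.} We show that any two generating $m$-tuples of an abelian group $H$ are joined, through generating $m$-tuples, by changing one entry at a time. We use induction on $m$, the case $H=0$ being trivial. Write $H=\langle e\rangle\oplus H'$. Here $e$ has infinite order if $H$ is infinite, and the order of $e$ is the exponent of $H$ if $H$ is finite.

Let $(s_1,\dots,s_m)$ generate $H$. Apply the Euclidean algorithm to the coefficients of $e$, adding multiples of one entry to another, until $s_2,\dots,s_m\in H'$. The component of $s_1$ in $\langle e\rangle$ then generates $\langle e\rangle$, so the choice of $e$ gives $\langle s_1\rangle\cap H'=0$. It follows that $s_2,\dots,s_m$ generate $H'$, and we may replace $s_1$ by $e$. Do this for both tuples, and apply the inductive hypothesis to $H'$.

\smallskip
{\bf Step 2.} A list with sum $u$ is determined by its partial sums $s_k=g_1+\dots+g_k$ for $1\le k\le n-1$. It is generating if and only if the $s_k$ generate $G/\langle u\rangle$. Changing one $s_k$ is a transfer. Apply Step 1 to $G/\langle u\rangle$, lift each change to $G$, and correct the lifts at the end. This shows that any two generating lists are joined by transfers through generating lists.

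If $u$ has finite order, then every generating list is admissible and we are done.

\smallskip
{\bf Step 3.} Suppose that $u$ has infinite order. Since an admissible list of length $n$ exists, $G$ has rank less than $n$. So every generating list $g$ satisfies a relation $\sum\lambda_ig_i=0$ with $0\neq\lambda\in\Z^n$. The vector $\lambda$ is not constant, because $u$ has infinite order.

For $N\in\Z^n$ with $\sum N_i=0$, write $g+Nu$ for the list $(g_i+N_iu)$. It is again generating, and
$$\sum_i(\lambda_i-\lambda\cdot N)(g_i+N_iu)=0 .$$
Therefore
\begin{equation}\label{far}
g+Nu\ \text{ is admissible whenever }\ |\lambda\cdot N|>\max_i|\lambda_i| .
\end{equation}

Join the two given lists by a sequence $g^0,\dots,g^t$ as in Step 2, and choose a relation $\lambda^j$ for each $g^j$. As the $\lambda^j$ are not constant, a single $N$ satisfies the inequality in (\ref{far}) for all of them. The lists $g^j+Nu$ are then admissible, and consecutive ones differ by a transfer.

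It remains to join an admissible list $g$ to an admissible list $g+Nu$. Choose $i,j$ with $\lambda_i\ne\lambda_j$, and let $D=e_i-e_j$. Write $N=N^1+\dots+N^{n-1}$, where $N^k$ is a multiple of $e_k-e_{k+1}$. Consider the lists
$$g,\quad g+MDu,\quad g+(MD+N^1)u,\quad\dots,\quad g+(MD+N)u,\quad g+Nu .$$
Consecutive ones differ by a transfer. By (\ref{far}), all are admissible when $M$ is large.
\end{proof}

There is a quicker way to compare two lists if more vertices are allowed. Let $E$ and $F$ be marked graphs with lists $g$ and $h$. A \emph{matching with $c$ blocks} is a pair of partitions $E^0=V_1\sqcup\dots\sqcup V_c$ and $F^0=W_1\sqcup\dots\sqcup W_c$ into nonempty sets such that
$$\sum_{v\in V_i}g_v=\sum_{w\in W_i}h_w\qquad(1\le i\le c).$$
A matching with one block always exists.

\begin{lem}\label{refine}
Let $E$ and $F$ be marked graphs with $p$ and $q$ vertices and equal determinants. Suppose that they have a matching with $c$ blocks. Then they are joined by a chain of width $\max(3,p+q-c)$ with $O((p+q)^2)$ steps. If $p+q-c\ge3$, the chain has exactly $q-c$ splittings and $p-c$ amalgamations.
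\end{lem}
\begin{proof}
For each $i$, choose $v_i\in V_i$ and $w_i\in W_i$, and put
$$z_i=g_{v_i}-\sum_{w\in W_i\setminus\{w_i\}}h_w=h_{w_i}-\sum_{v\in V_i\setminus\{v_i\}}g_v .$$
By Lemma \ref{split}, we can split the entry $g_{v_i}$ of $E$ into $z_i$ and the $h_w$ with $w\in W_i\setminus\{w_i\}$. Likewise we can split the entry $h_{w_i}$ of $F$ into $z_i$ and the $g_v$ with $v\in V_i\setminus\{v_i\}$. In all, this takes $q-c$ splittings from $E$ and $p-c$ splittings from $F$.

The two resulting graphs have the same list, of length $p+q-c$. If this length is less than three, split both lists further, in the same way, until it is three. Then apply Theorem \ref{shifts}. Each splitting costs $O(p+q)$ steps, and the last part costs $O((p+q)^2)$ steps.
\end{proof}

We now come to the main result.

\begin{theor}\label{main}
Let $n\geq2$, and let $E$ and $F$ be SPI graphs with at most $n$ vertices. Let $\xi:K_0(L(E))\to K_0(L(F))$ be an isomorphism with $\xi([1])=[1]$. Then $\xi$ is induced by a chain if and only if $\delta(E)=\delta(F)$. In that case:
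\begin{enumerate}
\item $\xi$ is induced by a chain of width at most $n+1$;
\item $\xi$ is induced by a chain of width at most $2n-1$ with $O(n^2)$ steps.
\end{enumerate}
Each such chain gives an isomorphism $L_K(E)\cong L_K(F)$ for every field $K$.
\end{theor}
\begin{proof}
Chains preserve $\delta$, so the condition is necessary. Assume that it holds, and mark the graphs using $\xi$. Statement (2) is Lemma \ref{refine} with $c=1$.

For (1), split $E$ and $F$ until both have exactly $n$ vertices. By Lemma \ref{transfers}, their lists are joined by transfers through admissible lists. Allowing the transfer with $x=0$, we may assume that there is at least one transfer. By Lemma \ref{realize}, every intermediate list belongs to a marked graph with determinant $\delta(E)$.

So we may assume that the list of $F$ comes from the list $g$ of $E$ by replacing $g_i,g_j$ with $g_i-x,\ g_j+x$. Use Lemma \ref{split} to split the entry $g_i$ of $E$ into $g_i-x$ and $x$. In the same way, split the entry $g_j+x$ of $F$ into $x$ and $g_j$. The two new graphs have $n+1\ge3$ vertices, the same list and the same determinant. By Theorem \ref{shifts}, they are joined by shifts.
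\end{proof}

\section{Graphs: how many splittings and vertices are needed}\label{graphs}

In this section $E$ and $F$ are marked graphs with $\delta(E)=\delta(F)$.

\subsection{Splittings}

\begin{theor}\label{count}
Let $E$ and $F$ have $p$ and $q$ vertices, and let $c$ be the largest number of blocks in a matching. Every chain joining $E$ to $F$ has at least $q-c$ splittings and at least $p-c$ amalgamations. If $p+q-c\ge3$, then one chain attains both bounds.
\end{theor}
\begin{proof}
Follow a chain, keeping a matching between $E$ and the current graph. Begin with the matching whose $p$ blocks are single vertices. At a shift, leave the matching unchanged. At a splitting, put both new vertices in the block of the old one. At an amalgamation, unite the blocks of the two vertices involved, if these blocks differ, and unite the corresponding blocks of $E^0$.

Only an amalgamation lowers the number of blocks, and it does so by at most one. So the chain has at least $p-c$ amalgamations. The number of splittings equals the number of amalgamations plus $q-p$, which gives the other bound. The last assertion is Lemma \ref{refine}.
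\end{proof}

\subsection{Graphs with three or more vertices}

Let $n$ be the larger of the two numbers of vertices, and suppose that $n\ge3$. By Theorem \ref{main}, the least width of a chain joining $E$ and $F$ is $n$ or $n+1$. Say that a marked graph is \emph{$n$-compressible} if it has fewer than $n$ vertices, or if it has $n$ vertices and replacing some two entries of its list by their sum gives an admissible list.

\begin{theor}\label{width}
The least width is $n$ if and only if the lists of $E$ and $F$ agree up to order, or both graphs are $n$-compressible.
\end{theor}
\begin{proof}
Consider a chain of width $n$. If it consists of shifts, the lists agree up to order. Otherwise, if $E$ has $n$ vertices, the first move that is not a shift must be an amalgamation. So $E$ is $n$-compressible, and by symmetry so is $F$.

Conversely, equal lists are dealt with by Theorem \ref{shifts}. Suppose that $E$ has $n$ vertices and is $n$-compressible. By Lemma \ref{realize}, the shortened list belongs to a marked graph $E'$ with $n-1$ vertices and determinant $\delta(E)$. Lemma \ref{split} and Theorem \ref{shifts} join $E'$ to $E$ with width $n$. Thus two $n$-compressible graphs are joined, with width at most $n$, to graphs having at most $n-1$ vertices. These are joined to each other with width at most $n$ by Theorem \ref{main}(1).
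\end{proof}

\begin{exem}\label{sharp}
We show that the bound $n+1$ is attained for every $n\ge3$, even when the isomorphism on $K_0$ is not prescribed. For $j\in\{1,3\}$, let
$$\Lambda_j=\{x\in2\Z^n: x_1+\dots+x_j\equiv0 \pmod 4\},\qquad G_j=\Z^n/\Lambda_j .$$
Then $G_j/2G_j\cong(\Z/2\Z)^n$ and $|2G_j|=2$, so $G_j\cong(\Z/2\Z)^{n-1}\oplus\Z/4\Z$. Since $j$ is odd, the class $u_j$ of $(1,\dots,1)$ has order four, and hence it generates a direct summand. Therefore $(G_1,u_1)\cong(G_3,u_3)$.

By Lemma \ref{realize}, there are SPI graphs $E_j$ with $n$ vertices, $\Lambda_{E_j}=\Lambda_j$ and $\delta(E_j)=-2^{n+1}$. So $L(E_1)\cong L(E_3)$. Exactly $j$ vertices of $E_j$ have a class of order four, so no isomorphism matches the two lists. Neither graph is $n$-compressible, because $G_j$ cannot be generated by $n-1$ elements. Hence every chain from $E_1$ to $E_3$ has width at least $n+1$.
\end{exem}

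\subsection{Graphs with two vertices}

Theorem \ref{shifts} fails for two vertices, and it is replaced by a reduction process. Call a graph \emph{reduced} if it admits no forward shift. For $k\ge2$, let $T_k$ and $T_k'$ be the graphs with incidence matrices
$$\begin{pmatrix}0&1\\k&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&k\\1&0\end{pmatrix}.$$

\begin{prop}\label{two}
Starting from an SPI graph with two vertices, every sequence of forward shifts terminates. The resulting reduced graph is unique, unless the sequence passes through a graph whose incidence matrix has equal rows. In that case the possible outcomes are $T_k$ and $T'_k$, for one value of $k$.

Two SPI graphs on the same two vertices are joined by shifts, without renaming vertices, if and only if their reduced graphs agree once each $T_k$ is identified with $T'_k$.
\end{prop}
\begin{proof}
The forward shift $w\hookrightarrow v$ lowers the number of edges, unless $w$ emits just one edge. That edge is not a loop, since cycles have exits. So in this case the shift keeps the number of edges and lowers the number of loops. Hence the process terminates.

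Both forward shifts are available only if the two rows are equal, say to $(a,b)$. Put $k=a+b$, so that $k\ge2$. The two shifts lead to
$$\begin{pmatrix}0&1\\a&b\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}a&b\\1&0\end{pmatrix}.$$
From these the process is forced, and it ends at $T_k$ and $T_k'$ respectively.

It follows that the reduced graph, with the stated identification, is unchanged by shifts. Conversely, every graph is joined by shifts to its reduced graph. Finally, $T_k$ is joined to $T_k'$ through the graph with both rows equal to $(k,0)$.
\end{proof}

\section{Matrices over Leavitt algebras}\label{matrices}

For $m\ge2$, let $R_m$ be the graph with one vertex and $m$ loops, so that $L(R_m)=L_m$. For $d\ge2$, let $R_m^d$ have vertices $w$ and $v$, with $m$ loops at $w$ and $d-1$ edges from $v$ to $w$. Then $L(R_m^d)\cong{\rm M}_d(L_m)$ by \cite[Lemma 5.1]{AALP}. Both graphs have determinant $1-m$. The group $K_0(L(R_m^d))$ is cyclic of order $m-1$ with generator $[w]$, and in it $[v]=(d-1)[w]$ and $[1]=d[w]$.

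When $\gcd(d,m-1)=1$, the proof of \cite[Theorem 5.9]{AALP} joins $R_m^d$ to $R_m$ with width three. One of its ten stages runs the Euclidean algorithm, so its number of steps is unbounded. Theorem \ref{main}(2), with $n=2$, removes this dependence on $m$ and $d$.

\begin{corol}
If $\gcd(d,m-1)=1$, then $R_m^d$ is joined to $R_m$ by a chain of width at most three whose number of steps is bounded by an absolute constant.
\end{corol}

We now decide when width two is possible. If $d>m$, the forward shift $w\hookrightarrow v$ turns $R_m^d$ into $R_m^{d-(m-1)}$. So we may assume that $2\le d\le m$.

\begin{theor}\label{twovertices}
Let $2\le d\le m$ with $\gcd(d,m-1)=1$. Then $R_m^d$ is joined to $R_m$ by a chain of width two if and only if
$$m=i(d-1)+jd\quad\text{for some integers } i,j\ge0 .$$
\end{theor}
\begin{proof}
We write vectors in the coordinates $(w,v)$. The splittings of $R_m$ are the graphs whose incidence matrix has rows $(a,a)$ and $(b,b)$, where $a,b\ge1$ and $a+b=m$. For these graphs
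\begin{equation}\label{diag}
\rho_w+\rho_v=(m-1,m-1).
\end{equation}
In a chain of width two starting at $R_m^d$, the first move that is not a shift is an amalgamation. It leads to a graph with one vertex and determinant $1-m$, that is, to $R_m$. So the question is whether $R_m^d$ is joined by shifts to a splitting of $R_m$.

Suppose that it is. The condition on $m$ always holds for $d=2$, so let $d\ge3$. Then $[v]\ne[w]$, since $1\le d-2\le m-2$. Equal rows would force $[v]=[w]$, so no graph joined to $R_m^d$ by shifts has equal rows.

Write $m=k(d-1)+r$ with $0\le r<d-1$, and note that $k\ge1$. Applying $v\hookrightarrow w$ to $R_m^d$ a total of $k$ times gives the reduced graph $T$ with
$$a_w=(r,k),\qquad a_v=(d-1,0).$$
By Proposition \ref{two}, our splitting of $R_m$ is obtained from $T$ by additions of rows. Hence (\ref{diag}) gives
$$(m-1,m-1)=\alpha\,(r-1,k)+\beta\,(d-1,-1)$$
for some positive integers $\alpha,\beta$. Equating the two coordinates, we get $\alpha(k-r+1)=\beta d>0$. Thus $k\ge r$, and $m=(k-r)(d-1)+rd$ has the required form.

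Conversely, let $m=i(d-1)+jd$. Apply $v\hookrightarrow w$ to $R_m^d$ a total of $i+j$ times. This gives
$$\rho_w=(j-1,\,i+j),\qquad\rho_v=(d-1,-1).$$
Put $f(x,y)=y-x$. Then $f(\rho_w)=i+1>0$ and $f(\rho_v)=-d<0$. These two numbers are coprime, because $m-1\equiv-(i+1)\pmod d$.

Now run the subtractive Euclidean algorithm. If $f(\rho_w)+f(\rho_v)>0$, add $\rho_v$ to $\rho_w$. If this sum is negative, add $\rho_w$ to $\rho_v$. The signs of $f(\rho_w)$ and $f(\rho_v)$ never change, and we end with $f(\rho_w)=1$ and $f(\rho_v)=-1$.

Each of these additions is a shift. Indeed, suppose that at some stage $w$ had no edge to $v$. Then $f(\rho_w)>0$ would force $\rho_w=(-1,0)$, making $w$ a sink. For the same reason $v$ always has an edge to $w$.

The final graph has $a_w=(a,a)$ and $a_v=(b,b)$ for some $a,b\ge1$. Its determinant is $1-a-b$, so $a+b=m$. It is therefore a splitting of $R_m$.
\end{proof}

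Write $m=dt+r$ with $0\le r<d$. The condition in Theorem \ref{twovertices} says that $k(d-1)\le m\le kd$ for some integer $k$. Equivalently, $r=0$ or $t\ge d-r-1$. The first case is covered by \cite[Proposition 5.3]{AALP}. The second is the sufficient condition announced, without proof, in the closing paragraph of \cite{AALP}. So these are the only cases in which two vertices suffice.

For example, take $m\ge7$ and $d=m-2$. Then $t=1$ and $r=2$, and the condition fails. Thus every chain from $R_m^{m-2}$ to $R_m$ passes through a graph with at least three vertices. Together with Example \ref{sharp}, this gives the following.

\begin{corol}
For every $n\ge2$, the bound $n+1$ in Theorem \ref{main}(1) is best possible.
\end{corol}

We end with two comments. First, shifts and splittings also give isomorphisms of graph C$^*$-algebras, by \cite[Corollary 2.5]{AALP} and \cite[Theorem 3.2]{BP}. So all the chains constructed here serve equally well in that setting. Second, the graphs with incidence matrices $(2)$ and $\left(\begin{smallmatrix}2&1\\1&3\end{smallmatrix}\right)$ both have trivial $K_0$, but their determinants are $-1$ and $1$. No chain joins them, and the results of this article do not decide whether their Leavitt path algebras are isomorphic.

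\end{document}
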